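\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\code}{code}
\newcommand{\Lin}{{\rm Lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
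\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title{Reflection and the indescribability ideals on $P_\kappa\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody \cite{Cody} proved that if $\lambda^{<\kappa}=\lambda$ and $P_\kappa\lambda$ is $\Pi^1_n$-indescribable, then the $n$-clubs generate the $\Pi^1_n$-indescribability filter on $P_\kappa\lambda$. We study when the indescribability hypothesis can be removed. If $n\geq2$ and $\lambda$ is a singular strong limit cardinal of cofinality at least $\kappa$, we prove in $\ZFC$ that $P_\kappa\lambda$ is $\Pi^1_n$-indescribable as soon as $n$-clubs exist and no two of them are disjoint. The same holds at all transfinite levels below $\kappa$, and at limit levels it holds for every $\lambda$. Starting from a supercompact cardinal, we show that in each remaining case the implication can fail in a model of $\GCH$. As applications, we characterize indescribability at these singular cardinals by higher stationarity and answer two questions from \cite{Cody}.
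\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

Recall that a subset $C$ of an inaccessible cardinal $\kappa$ is \emph{$(n+1)$-club} if it is $\Pi^1_n$-indescribable and contains every $\alpha<\kappa$ such that $C\cap\alpha$ is $\Pi^1_n$-indescribable in $\alpha$. By work of Sun \cite{Sun} and Hellsten \cite{Hellsten}, the $n$-clubs generate the $\Pi^1_n$-indescribability filter, provided that $\kappa$ is $\Pi^1_n$-indescribable. Since $n$-clubs already exist when $\kappa$ is $\Pi^1_{n-1}$-indescribable, one may ask whether this proviso can be derived from the behavior of the $\Pi^1_{n-1}$-indescribable sets. In $L$ it can: if all such sets reflect then $\kappa$ is $\Pi^1_n$-indescribable, by theorems of Jensen \cite{Jensen} and of Bagaria, Magidor and Sakai \cite{BMS}. This is not provable in $\ZFC$, as was shown by Kunen \cite{Kunen} for $n=1$ and by Cody and Sakai \cite{CodySakai} for $n=2$.

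Cody \cite[Theorem 1.2]{Cody} extended the Sun--Hellsten theorem to Baumgartner's notion of indescribability on $P_\kappa\lambda$ (see \cite{Abe}). He showed that if $\lambda^{<\kappa}=\lambda$ and $P_\kappa\lambda$ is $\Pi^1_n$-indescribable, then the $\Pi^1_n$-indescribable sets are exactly those meeting every $n$-club. In this article we show that at suitable singular $\lambda$ the theorems about $L$ mentioned above have analogues in $\ZFC$, so that the indescribability hypothesis can be removed from Cody's theorem. We work with the transfinite hierarchy of Bagaria \cite{Bagaria}, which Cody and White \cite{CodyWhite} carried over to $P_\kappa\lambda$. For transfinite clubs on a single cardinal see \cite{CodyHigher}.

\begin{definition}\label{definition_club}
Suppose $\kappa$ is inaccessible, $\lambda\geq\kappa$ and $1\leq\xi<\kappa$. A set is \emph{$\Pi^1_{<\xi}$-indescribable} if it is $\Pi^1_\zeta$-indescribable for all $\zeta<\xi$. For $T\subseteq P_\kappa\lambda$, let $\Tr_\xi(T)$ be the set of $x\in P_\kappa\lambda$ such that $\kappa_x=x\cap\kappa$ is an inaccessible cardinal above $\xi$ and $T\cap P_{\kappa_x}x$ is $\Pi^1_{<\xi}$-indescribable in $P_{\kappa_x}x$. A set $C\subseteq P_\kappa\lambda$ is \emph{$\xi$-club} if it is $\Pi^1_{<\xi}$-indescribable and $\Tr_\xi(C)\subseteq C$.
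\end{definition}

Thus $\xi$-clubs exist exactly when $P_\kappa\lambda$ is $\Pi^1_{<\xi}$-indescribable. In Section \ref{section_main} we prove the following.

\begin{theorem}\label{theorem_main}
Suppose $\kappa$ is inaccessible, $\lambda\geq\kappa$, $1\leq\xi<\kappa$ and there is a $\xi$-club subset of $P_\kappa\lambda$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\xi\geq2$ and $\lambda$ is a singular strong limit cardinal with $\cf(\lambda)\geq\kappa$.
\item[(b)] $\xi$ is a limit ordinal.
\item[(c)] $P_\kappa\lambda$ is $\Pi^1_\xi$-indescribable.
\end{enumerate}
Then for every $S\subseteq P_\kappa\lambda$ the following are equivalent.
\begin{enumerate}
\item $S$ is $\Pi^1_\xi$-indescribable.
\item $S\cap C_0\cap C_1\neq\emptyset$ for all $\xi$-clubs $C_0$ and $C_1$.
\item $S\cap\Tr_\xi(T)\neq\emptyset$ for every $\Pi^1_{<\xi}$-indescribable $T\subseteq P_\kappa\lambda$.
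\end{enumerate}
If moreover no two $\xi$-clubs are disjoint, then $P_\kappa\lambda$ is $\Pi^1_\xi$-indescribable and the $\xi$-clubs form a base for the $\Pi^1_\xi$-indescribability filter.
\end{theorem}

Case (c) contains Cody's theorem and is proved in the same way. The new cases are (a) and (b). There one must use two clubs in (2), since $P_\kappa\lambda$ trivially meets every single one. In case (a), the role of the constructible wellordering is played by a comparability phenomenon for subsets of singular cardinals which goes back to S.~Friedman \cite{Friedman}.

The same method gives a characterization which mentions no formulas. It uses the higher stationarity studied by Cody, Lambie-Hanson and Zhang \cite{CLZ}, Torres \cite{Torres}, and Sakai and Torres \cite{SakaiTorres}.

\begin{definition}\label{definition_full}
A set $S\subseteq P_\kappa A$ is \emph{$0$-stationary} if it is unbounded. For $\xi>0$, it is \emph{$\xi$-stationary} if for all $\zeta<\xi$ and every $\zeta$-stationary $T\subseteq P_\kappa A$ there is an $x\in S$ such that $x\cap\kappa$ is weakly inaccessible and $T\cap P_{x\cap\kappa}x$ is $\zeta$-stationary in $P_{x\cap\kappa}x$.

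If $\lambda$ is a strong limit cardinal, fix an enumeration $\langle b_\alpha:\alpha<\lambda\rangle$ of its bounded subsets. We call $x\in P_\kappa\lambda$ \emph{full} if every bounded subset of $x$ equals $b_\alpha\cap x$ for some $\alpha\in x$.
\end{definition}

\begin{theorem}\label{theorem_stationarity}
Suppose $\kappa$ is Mahlo, $\lambda$ is a singular strong limit cardinal with $\cf(\lambda)\geq\kappa$, and $1\leq\xi<\kappa$. Then $S\subseteq P_\kappa\lambda$ is $\Pi^1_\xi$-indescribable if and only if $S$ is $(\xi+1)$-stationary and the set of full $x\in P_\kappa\lambda$ is $1$-stationary.
\end{theorem}

It is known that indescribability yields higher stationarity (see \cite{CLZ}). The new part is the converse, which is the analogue of the main theorem of \cite{BMS}.

In Section \ref{section_forcing} we show that none of the three conditions on $\lambda$ in Theorem \ref{theorem_main}(a) can be dropped, at any successor level.

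\begin{theorem}\label{theorem_forcing}
Suppose $\GCH$ holds, $\kappa$ is $\lambda$-supercompact and $1\leq\zeta<\kappa$. Assume that either {\rm(I)} $\lambda$ is regular or $\cf(\lambda)<\kappa$, or {\rm(II)} $\lambda=\kappa^{+\kappa}$. There is a cofinality-preserving forcing extension in which
\begin{enumerate}
\item $P_\kappa\lambda$ is $\Pi^1_\zeta$-indescribable but not $\Pi^1_{\zeta+1}$-indescribable,
\item the intersection of any two $(\zeta+1)$-clubs is $(\zeta+1)$-club,
\item $\Tr_{\zeta+1}(T)\neq\emptyset$ for every $\Pi^1_\zeta$-indescribable $T\subseteq P_\kappa\lambda$ and
\item $\GCH$ holds in case {\rm(I)}, while $2^\kappa=\lambda^+$ in case {\rm(II)}.
\end{enumerate}
\end{theorem}

Kunen's method covers $\zeta=0$ for every $\lambda$ (Remark \ref{remark_kunen}). Hence, under $\GCH$, cases (a) and (b) give exactly the pairs $(\lambda,\xi)$ for which the indescribability hypothesis can be removed. Without $\GCH$, we do not treat every singular $\lambda$ which fails to be a strong limit.

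In Section \ref{section_applications} we prove Theorem \ref{theorem_stationarity} and answer Questions 7.4 and 7.9 of \cite{Cody}. Section \ref{section_questions} contains two open questions.

\section{Preliminaries on two-cardinal indescribability}\label{section_preliminaries}

Throughout, $\kappa$ is inaccessible and $\lambda\geq\kappa$ is a cardinal. A \emph{point} is an $x\in P_\kappa\lambda$ such that $\kappa_x=x\cap\kappa$ is inaccessible. We also put $\kappa_\lambda=\kappa$. Let $x$ be a point or $\lambda$. We write $y\sqsubset x$ if $y$ is a point in $P_{\kappa_x}x$; this relation is well-founded. Let $\V_x=V_{\kappa_x}(\kappa_x,x)$ be the least set which includes $x$ and contains all of its own subsets of size less than $\kappa_x$, and let $\V=\V_\lambda$. Then $|\V|=\lambda^{<\kappa}$ and $\V_x\cap V_\kappa=V_{\kappa_x}$. A point $y$ belongs to $\V_x$ if and only if $y\sqsubset x$, and in this case every subset of $\V_y$ is both an element and a subset of $\V_x$.

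First-order formulas are $\Pi^1_0$. If $\psi$ is $\Pi^1_\zeta$, then $\lnot\psi$ is $\Sigma^1_\zeta$ and $\forall X\lnot\psi$ is $\Pi^1_{\zeta+1}$. For limit $\xi$, a $\Pi^1_\xi$ formula is a conjunction $\bigwedge_{\zeta<\xi}\varphi_\zeta$ with finitely many free variables, where $\varphi_\zeta$ is $\Pi^1_\zeta$. Up to equivalence, $\Pi^1_\xi$ contains all formulas of lower level. It is closed under finite conjunctions, disjunction with first-order formulas, universal quantification of either order, and substitution of first-order definable objects for variables.

Our sentences may mention finitely many predicates $R\subseteq\V$, as well as constants for ordinals below $\kappa$. A sentence \emph{holds at $x$} if it is true in $(\V_x,\in,R\cap\V_x,\ldots)$, and $D_\varphi$ denotes the set of points at which $\varphi$ holds. We tacitly consider only those $x$ for which the levels and formulas under discussion belong to $V_{\kappa_x}$.

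\begin{definition}\label{definition_positive}
Suppose $x$ is a point or $\lambda$, and $\zeta<\kappa_x$. A set $T$ is \emph{$\zeta$-positive at $x$}, or \emph{$\Pi^1_\zeta$-indescribable in $P_{\kappa_x}x$}, if every $\Pi^1_\zeta$ sentence which holds at $x$ holds at some $y\sqsubset x$ in $T$. Otherwise $T$ is \emph{$\zeta$-null at $x$}. A property holds for \emph{$\zeta$-almost all} $y\sqsubset x$ if the set where it fails is $\zeta$-null at $x$. We write \emph{${<}\xi$-positive} for ``$\zeta$-positive for all $\zeta<\xi$'', and we omit ``at $x$'' when $x=\lambda$.
\end{definition}

The facts in the next lemma are standard (compare \cite{Abe,Bagaria,Cody}). We include proofs because we need them uniformly in $x$.

\begin{lemma}\label{lemma_basic}
Suppose $x$ is a point or $\lambda$, and $\zeta<\kappa_x$. Read ``almost all'' as ``$\zeta$-almost all''.
\begin{enumerate}
\item Each $a\in\V_x$ belongs to $\V_y$ for almost all $y\sqsubset x$. If each set $A_a$, for $a\in\V_x$, contains almost all $y\sqsubset x$, then almost all $y\sqsubset x$ lie in $\bigcap_{a\in\V_y}A_a$.
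\item A $\Sigma^1_{\zeta+1}$ sentence, and in particular a $\Sigma^1_\zeta$ sentence, which holds at $x$ holds at almost all $y\sqsubset x$.
\item There is a $\Pi^1_\zeta$ formula $\Null_\zeta(Y,T)$, independent of $x$, such that $T$ is $\zeta$-null at $x$ if and only if $\exists Y\Null_\zeta(Y,T)$ holds at $x$.
\item If $T$ is $\zeta$-positive at $x$, then so is the set of points $y\in T$ at which $T$ is $\zeta$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\geq1$ there is a $\Pi^1_\zeta$ formula $U_\zeta(v,\vec X)$ such that $U_\zeta(\varphi,\vec X)$ is equivalent at $x$ to $\varphi(\vec X)$, for all $\Pi^1_\zeta$ formulas $\varphi\in V_{\kappa_x}$. For $U_1$, quantify over satisfaction relations. Let $U_{\zeta+1}$ be $\forall Y\lnot U_\zeta(v',\vec X,Y)$, where $v$ is $\forall Y\lnot v'$. At limits take the conjunction of the formulas $U_\eta(v_\eta,\vec X)$, where $v_\eta$ is the $\eta$-th conjunct of $v$ and $v_0$ is merged with $v_1$.

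Write $(Y)_a=\{u:(a,u)\in Y\}$. For $\zeta\geq1$ let $B_\zeta(Y)$ say that $(Y)_0$ is a singleton $\{v\}$ and $U_\zeta(v,(Y)_1)$. Let $B_0(Y)$ say that $Y$ is a total function. If a $\Pi^1_\zeta$ sentence $\varphi$ holds at $x$, then there is a $Y\subseteq\V_x$ such that $B_\zeta(Y)$ holds at $x$ and implies $\varphi$ at every $y\sqsubset x$. When $\zeta=0$, let $Y$ code Skolem functions.

For (1), reflect the statement that the predicate $\{a\}$ is nonempty, and a suitable sentence $\forall a\,B_\zeta((Y)_a)$. For (2), add a witness as a predicate. For (3), let $Z$ be the predicate consisting of all $(\eta,y,\V_y,r)$ such that $y$ is a point, $r\subseteq\V_y$ and $B_\eta(r)$ holds at $y$. Let $\Null_\zeta(Y,T)$ say that $B_\zeta(Y)$ holds and there is no $(\zeta,y,v,r)\in Z$ with $y\in T$ and $r=Y\cap v$. For (4), given a $\Pi^1_\zeta$ sentence $\varphi$ holding at $x$, take a $\sqsubset$-minimal $y\sqsubset x$ in $T\cap D_\varphi$.
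\end{proof}

\begin{remark}
Our conventions agree with those of \cite{Cody,CodyWhite}. Reflecting only to points is harmless, since the inaccessibility of $\kappa_x$ is first-order over $V_{\kappa_x}(\kappa_x,x)$ with a predicate for $\kappa_x$. Constants are needed only in the limit clause for $U_\zeta$. There they can be eliminated, because by induction ``$v=\eta$'' is expressible without constants at a level below $\eta+\omega$.

Finally, \cite{Cody} also requires an $n$-club to be closed at those $x$ for which only $|x\cap\kappa|$ is assumed to be inaccessible. If $x$ is covered by points in $P_{|x\cap\kappa|}x$, then such an $x$ is itself a point. So the points in one of our $n$-clubs form an $n$-club in that sense.
\end{remark}

\begin{corollary}\label{corollary_trace}
Suppose $x$ is a point or $\lambda$, and $1\leq\xi<\kappa_x$.
\begin{enumerate}
\item If $\varphi$ is $\Pi^1_\xi$ and $D_\varphi$ is ${<}\xi$-positive at $x$, then $\varphi$ holds at $x$.
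\item If $T$ is ${<}\xi$-positive at $x$, then $\xi$-almost all $y\sqsubset x$ lie in $\Tr_\xi(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{lemma_basic}(2) to $\lnot\varphi$, or to the negation of a false conjunct. For (2), being ${<}\xi$-positive is a $\Pi^1_\xi$ property by Lemma \ref{lemma_basic}(3).
\end{proof}

\begin{lemma}\label{lemma_splitting}
Every set which is $\zeta$-positive at $x$ has two disjoint subsets which are $\zeta$-positive at $x$.
\end{lemma}

\begin{proof}
Suppose $T$ is a counterexample. By Lemma \ref{lemma_basic}(4), we may assume that $T$ consists of points $y\sqsubset x$ for which there is a $Y_y\subseteq\V_y$ satisfying $\Null_\zeta(Y_y,T)$ at $y$. Let $Y$ be the set of $u\in\V_x$ such that $\{y\in T:u\in Y_y\}$ is $\zeta$-positive at $x$. Since $T$ cannot be split, Lemma \ref{lemma_basic}(1) gives $Y\cap\V_y=Y_y$ for almost all $y\in T$. But $\lnot\Null_\zeta(Y,T)$ holds at $x$, and hence at almost all $y$, a contradiction.
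\end{proof}

\begin{remark}\label{remark_hull}
Fix a large regular $\chi$ and finitely many parameters in $H(\chi)$, including $\kappa$ and $\lambda$. The Skolem functions of $H(\chi)$, restricted to arguments and values in $\V$, can be coded by one function on $\V$. Hence for $0$-almost all $x$ there is an $M\prec H(\chi)$ containing the parameters with $M\cap\V=\V_x$. We call the inverse $\pi:\bar M\to M$ of the transitive collapse a \emph{hull at $x$}, and we write $\bar a=\pi^{-1}(a)$. The critical point of $\pi$ is $\bar\kappa=\kappa_x$. For predicates $R\in M$, the map $\pi$ is an isomorphism from $(\bar\V,\in,\bar R)$ onto $(\V_x,\in,R\cap\V_x)$.
\end{remark}

\section{Comparability of subsets of singular cardinals}\label{section_comparability}

Let $\gamma(u,a,X)$ be a first-order formula, possibly with predicates. For $X\subseteq\V_x$ and $a\in\V_x$, put
\[F^x(X,a)=\{u\in\V_x:\gamma(u,a,X)\text{ holds at }x\}.\]

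\begin{definition}
We say that $x$ is \emph{linear} (for $\gamma$) if for all $X,Y\subseteq\V_x$ there is an $a\in\V_x$ such that $X=F^x(Y,a)$ or $Y=F^x(X,a)$. The set of linear points is denoted by $\Lin$.
\end{definition}

Linearity is a $\Pi^1_1$ property. In this section we find a $\gamma$ for which there are many linear points.

\begin{definition}\label{definition_frame}
Suppose $A$ is a set whose cardinality $\lambda$ is singular of uncountable cofinality $\nu$. Let $I=\{i<\nu:\cf(i)=\omega\}$. A \emph{frame} on $A$ consists of
\begin{enumerate}
\item a continuous increasing sequence $\langle\lambda_i:i<\nu\rangle$ of cardinals cofinal in $\lambda$, and an increasing sequence $\langle A_i:i<\nu\rangle$ with union $A$ and $|A_i|=\lambda_i$,
\item functions $e_i:P(A_i)\times\lambda_i\to P(A_i)$, for $i\in I$, such that for all $s,t\subseteq A_i$ there is a $\beta<\lambda_i$ with $s=e_i(t,\beta)$ or $t=e_i(s,\beta)$,
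\item an enumeration $\langle(i_c,s_c):c\in A\rangle$ of all pairs $(i,s)$ with $i\in I$ and $s\subseteq A_i$ and
\item an enumeration $\langle h_a:a\in A\rangle$ of all partial functions from $I$ to $\lambda$ with bounded range.
\end{enumerate}
Let $R_0(c,v)$ mean $v\in s_c$, let $R_1(c,v)$ mean $v\in A_{i_c}$, and let $R_2(a,c,u)$ mean that $i_c\in\dom(h_a)$ and $u\in e_{i_c}(s_c,h_a(i_c))$. The \emph{formula of the frame} is the following formula $\gamma(u,a,X)$:
\[\exists c\,\bigl[R_2(a,c,u)\land\forall v\,\bigl(R_0(c,v)\leftrightarrow(R_1(c,v)\land v\in X)\bigr)\bigr].\]
\end{definition}

The next proof is the pressing-down argument familiar from Silver's theorem, which Friedman \cite{Friedman} used to compare degrees at $\aleph_{\omega_1}$.

\begin{lemma}\label{lemma_frame}
Given a frame on $A$, let $F(X,a)$ be the set defined by its formula in $(A,R_0,R_1,R_2)$. For all $X,Y\subseteq A$ there is an $a\in A$ with $X=F(Y,a)$ or $Y=F(X,a)$.
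\end{lemma}

\begin{proof}
Note that $F(Y,a)=\bigcup\{e_i(Y\cap A_i,h_a(i)):i\in\dom(h_a)\}$. After exchanging $X$ and $Y$ if necessary, for stationarily many $i\in I$ there is a $\beta_i<\lambda_i$ with $X\cap A_i=e_i(Y\cap A_i,\beta_i)$. By continuity, $\beta_i<\lambda_k$ for some $k<i$. By Fodor's lemma, $i\mapsto\beta_i$ is bounded on a stationary set. Its restriction to that set is some $h_a$, and $X=F(Y,a)$.
\end{proof}

\begin{proposition}\label{proposition_linear}
Suppose $\lambda$ is a singular strong limit cardinal with $\cf(\lambda)\geq\kappa$, and the set of full points is $0$-positive. Then there is a $\gamma$ for which $\Lin$ is $0$-positive.
\end{proposition}

\begin{proof}
Let $\pi:\bar M\to M$ be a hull at a full point $x$, with $\langle b_\alpha:\alpha<\lambda\rangle\in M$. By fullness, $\bar M$ contains every bounded subset of $\bar\lambda$. So whenever $B$ has size less than $\bar\lambda$ in $\bar M$, the true power set of $B$ belongs to $\bar M$ and again has size less than $\bar\lambda$ there.

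We first argue as in Magidor \cite{Magidor}. For $\bar\kappa\leq\rho<\bar\lambda$, the set $\{B\subseteq P_{\bar\kappa}\rho:\pi[\rho]\in\pi(B)\}$ is a normal fine $\bar\kappa$-complete ultrafilter, and it belongs to $\bar M$. By elementarity, $\kappa$ is $\rho$-supercompact for all $\rho\in[\kappa,\lambda)$. Solovay \cite{Solovay} proved that $\rho^{<\kappa}=\rho$ whenever $\rho\geq\kappa$ is regular and $\kappa$ is $\rho$-supercompact. Thus every strong limit $\sigma\in(\kappa,\lambda)$ of cofinality $\omega$ satisfies $2^\sigma=\sigma^\omega\leq(\sigma^+)^{<\kappa}=\sigma^+$.

We can now build a frame on $\V$, which has size $\lambda$. Take the $\lambda_i$ to be strong limit cardinals above $\kappa$. For $i\in I$, wellorder $P(A_i)$ in type $\lambda_i^+$, and let $e_i(t,\cdot)$ list $t$ and its predecessors. The two enumerations exist because $\lambda$ is a singular strong limit. Let $\gamma$ be the formula of this frame.

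Now take a hull at a full point $x$ as above, with the frame also in $M$. The collapsed frame is a frame on $\bar\V$ in the sense of $\bar M$. By the first paragraph, $\bar M$ is correct about cardinals and cofinalities up to $\bar\lambda$, about the sets $P(\bar A_i)$, and about bounded partial functions from $\bar\nu$ to $\bar\lambda$. So the collapsed frame really is a frame. By Lemma \ref{lemma_frame} and Remark \ref{remark_hull}, $x$ is linear. Hence $0$-almost every full point is linear.
\end{proof}

\section{Indescribability, $\xi$-clubs and reflection}\label{section_main}

Fix a formula $\gamma$ as in the previous section. If $\Lin$ is $0$-positive at $z$, then $z$ is linear by Corollary \ref{corollary_trace}(1), so $1$-almost all $x\sqsubset z$ are linear. In this situation $\Lin$ is $\zeta$-positive at $z$ whenever $P_\kappa\lambda$ is.

\begin{lemma}\label{lemma_cone}
Suppose $\sigma$ is a $\Sigma^1_\zeta$ formula, $X\subseteq\V_x$, and $\sigma(F^x(X,a))$ holds at $x$ for all $a\in\V_x$. Then for $\zeta$-almost all $y\sqsubset x$, the formula $\sigma(F^y(X\cap\V_y,a))$ holds at $y$ for all $a\in\V_y$.
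\end{lemma}

\begin{proof}
For fixed $a$, substituting $\gamma$ into $\sigma$ gives a $\Sigma^1_\zeta$ sentence with predicates $X$ and $\{a\}$. Apply parts (2) and (1) of Lemma \ref{lemma_basic}.
\end{proof}

The next proposition is the main step. For a true $\Pi^1_\xi$ sentence $\varphi$, it produces large sets which reflect only where $\varphi$ holds, even if $\varphi$ holds at no point.

\begin{proposition}\label{proposition_main}
Suppose $z$ is a point or $\lambda$, $1\leq\xi<\kappa_z$, the set $P_\kappa\lambda$ is ${<}\xi$-positive at $z$, and the $\Pi^1_\xi$ sentence $\varphi$ holds at $z$. Assume that $\Lin$ is $0$-positive at $z$ or that $\xi$ is a limit ordinal. Then there are disjoint sets $E_0,E_1$ of points, both ${<}\xi$-positive at $z$, such that
\[\Tr_\xi(E_0\cup E_1\cup D_\varphi)\cap P_{\kappa_z}z\subseteq D_\varphi.\]
If $\Lin$ is $0$-positive at $z$, we may take $E_0,E_1\subseteq\Lin$.
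\end{proposition}

\begin{proof}
First suppose $\xi=\zeta+1$, and let $\varphi$ be $\forall X\lnot\psi(X)$ where $\psi$ is $\Pi^1_\zeta$. In this case ``positive'', ``null'' and ``almost all'' refer to $\zeta$. We define $E$ by recursion on $\sqsubset$. A point $x\sqsubset z$ belongs to $E$ if and only if it is linear and
\begin{equation}\label{equation_E}
\forall X\,\bigl(\psi(X)\rightarrow\exists a\,\Null_\zeta(F^x(X,a),E)\bigr)
\end{equation}
holds at $x$. This condition depends only on $E\cap\V_x=\{y\in E:y\sqsubset x\}$.

Let us show that $E$ is positive at $z$. Otherwise, fix $Y\subseteq\V_z$ such that $\Null_\zeta(Y,E)$ holds at $z$. Since $\varphi$ holds at $z$, no set $F^z(Y,a)$ satisfies $\psi$ there. By Lemma \ref{lemma_cone}, for almost all $x\sqsubset z$,
\begin{enumerate}
\item[(i)] $\Null_\zeta(Y\cap\V_x,E)$ holds at $x$ and
\item[(ii)] no set $F^x(Y\cap\V_x,a)$ with $a\in\V_x$ satisfies $\psi$ at $x$.
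\end{enumerate}
Suppose such an $x$ is linear and $\psi(X)$ holds at $x$. By (ii) and linearity, $Y\cap\V_x=F^x(X,a)$ for some $a\in\V_x$. By (i), this verifies \eqref{equation_E}. So $E$ contains almost all linear points below $z$. Since $\Lin$ is positive at $z$, so is $E$, a contradiction.

Next suppose $E$ is positive at some $x\sqsubset z$. We claim that $\varphi$ holds at $x$. If not, fix $X\subseteq\V_x$ satisfying $\psi$ at $x$. As $E$ is positive at $x$, the formula $\Null_\zeta(F^x(X,a),E)$ fails there for every $a$. By Lemma \ref{lemma_cone}, for almost all $y\sqsubset x$ the set $X\cap\V_y$ is a counterexample to \eqref{equation_E} at $y$. So $E$ is null at $x$, a contradiction.

If $E\cup D_\varphi$ is positive at $x\sqsubset z$, then one of $E$ and $D_\varphi$ is. In either case $\varphi$ holds at $x$, by the previous paragraph or by Corollary \ref{corollary_trace}(1). To obtain $E_0$ and $E_1$, split $E$ using Lemma \ref{lemma_splitting}.

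Now suppose $\xi$ is a limit ordinal and $\varphi=\bigwedge_{\eta<\xi}\varphi_\eta$. For $\zeta<\xi$, let $A_\zeta$ be the set of $x\sqsubset z$ such that $\zeta$ is least with $P_\kappa\lambda$ being $\zeta$-null at $x$, and $\varphi_\eta$ holds at $x$ for all $\eta\leq\zeta$. These sets are pairwise disjoint. By Lemma \ref{lemma_basic}(1),(4) and Corollary \ref{corollary_trace}(2), $A_\zeta$ is $\zeta$-positive at $z$. Let $E_0$ and $E_1$ be the unions of the $A_\zeta$ over even and odd $\zeta$ respectively. Both are ${<}\xi$-positive at $z$.

Suppose $C=E_0\cup E_1\cup D_\varphi$ is ${<}\xi$-positive at $x\sqsubset z$, but some $\varphi_\eta$ fails at $x$. Then for $(\eta+1)$-almost all $y\sqsubset x$, the sentence $\varphi_\eta$ fails at $y$ and $P_\kappa\lambda$ is $\eta$-positive at $y$. The first property excludes $y$ from $D_\varphi$ and from $A_\zeta$ for $\zeta\geq\eta$. The second excludes it from $A_\zeta$ for $\zeta\leq\eta$. So $C$ is $(\eta+1)$-null at $x$, a contradiction. Finally, if $\Lin$ is $0$-positive at $z$, then it contains $1$-almost all $x\sqsubset z$, and we may intersect $E_0$ and $E_1$ with it.
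\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By Corollary \ref{corollary_trace}(2), the trace of a ${<}\xi$-positive set contains $\xi$-almost all points. Hence so does every $\xi$-club, and (1) implies (2) and (3).

For the converses, let $\varphi$ be a $\Pi^1_\xi$ sentence which holds at $\lambda$. In case (c), $D_\varphi$ is a $\xi$-club by Corollary \ref{corollary_trace}(1), so each of (2) and (3) gives $S\cap D_\varphi\neq\emptyset$. This also shows that in case (c) the $\xi$-clubs form a base for the filter.

In case (a), $P_\kappa\lambda$ is $1$-positive. Fullness is expressed by a $\Pi^1_1$ sentence which holds at $\lambda$, so the set of full points is $0$-positive. By Proposition \ref{proposition_linear} we may choose $\gamma$ so that $\Lin$ is $0$-positive.

Thus in cases (a) and (b), Proposition \ref{proposition_main} applies with $z=\lambda$. The sets $C_i=E_i\cup D_\varphi$ are $\xi$-clubs with $C_0\cap C_1=D_\varphi$, and $\Tr_\xi(E_0)\subseteq D_\varphi$. Again each of (2) and (3) gives $S\cap D_\varphi\neq\emptyset$.

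If no two $\xi$-clubs are disjoint, then $S=P_\kappa\lambda$ satisfies (2) and hence (1), so we are in case (c).
\end{proof}

\section{Forcing reflection without indescribability}\label{section_forcing}

In this section we prove Theorem \ref{theorem_forcing}. We construct models $W_1\subseteq W_2$ such that $P_\kappa\lambda$ is $\Pi^1_{\zeta+1}$-indescribable in $W_2$, and the two models agree about which sets of $W_1$ are $\zeta$-positive but disagree about a $\Pi^1_{\zeta+1}$ sentence. Obtaining reflection by resurrecting a large cardinal is due to Kunen \cite{Kunen}. Hiding a sentence from formulas of lower complexity by a back-and-forth argument is inspired by the work of Hauser \cite{Hauser}. We also use a lottery as in \cite{Hamkins}, and Solovay's method \cite{Solovay} of recovering a point from its supremum.

Assume the hypotheses of the theorem and let $\theta=\lambda^{<\kappa}$. Then $\kappa$ is $\theta$-supercompact (see \cite[Section 22]{Kanamori}). In case (I) $\theta$ is regular, and in case (II) $\theta=\lambda$. Fix a $\theta$-supercompactness ultrapower $j:V\to N$ such that $\kappa$ is not $\theta$-supercompact in $N$.

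There is an $\ell:\kappa\to\kappa$ with $j(\ell)(\kappa)=\theta$. In case (II), let $\ell(\alpha)=\alpha^{+\alpha}$. In case (I), let $\ell(\alpha)=\rho^{<\alpha}$, where $\rho\in[\alpha,\kappa)$ is least such that $\alpha$ is not $\rho$-supercompact, if there is one. This works because if $\rho^{<\kappa}<\theta$, then by $\GCH$ the measure on $P_\kappa\rho$ derived from $j$ lies in $N$.

A \emph{stage} is either $\kappa$ or an inaccessible $\alpha\in(\zeta,\kappa)$ closed under $\ell$ such that $\ell(\alpha)\geq\alpha$ and, in case (I), $\ell(\alpha)$ is regular. Put $\theta_\alpha=\ell(\alpha)$ and $\theta_\kappa=\theta$. Let $\mu_\alpha=\theta_\alpha$ in case (I) and $\mu_\alpha=\alpha$ in case (II). We omit the subscript when $\alpha=\kappa$.

\subsection{Forests}

Fix a stage $\alpha$. Each node $t$ of our trees has a rank $\rk(t)\leq\zeta$ and a parent $t^-$, where $t^-=t$ for a root. By \emph{many copies} we mean copies indexed by the ordinals below $\theta_\alpha^+$. For $\eta\leq\zeta$ we define trees with a root of rank $\eta$, one called \emph{true} and the others \emph{false}.
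\begin{itemize}
\item The only tree of rank $0$ is a single node, and it is true.
\item Below the root of the true tree of rank $\eta+1$ are many copies of each false tree of rank $\eta$. Below the root of the false tree of rank $\eta+1$ are many copies of every tree of rank $\eta$.
\item For limit $\eta$ and each $\sigma\leq\eta$, there is a tree whose root has below it exactly one tree of each successor rank $\iota<\eta$, namely the true one if $\iota<\sigma$ and the false one otherwise. It is true if and only if $\sigma=\eta$.
\end{itemize}
Call a node true if the tree it heads is true. A node of successor rank is true if and only if it has no true child. A node of limit rank is true if and only if all its children are true.

Let $\cA_\alpha$ consist of many copies of each false tree of rank $\zeta$, let $\cC_\alpha$ consist of many copies of the true one, and let $\cB_\alpha$ be their disjoint union. A \emph{subforest} is a subset closed under parents and containing all children of its nodes of limit rank. It is \emph{small} if it has size at most $\theta_\alpha$. An \emph{$\eta$-map} is a bijection between subforests which preserves parents, ranks, and the truth values of nodes of successor rank at most $\eta$. Truth values are always computed in the ambient forests.

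\begin{lemma}\label{lemma_back_and_forth}
Suppose $\eta<\zeta$ and $\cF,\cF'\in\{\cA_\alpha,\cB_\alpha\}$. Every $(\eta+1)$-map $f$ between small subforests of $\cF$ and $\cF'$ extends to an $\eta$-map defined on any given larger small subforest of $\cF$.
\end{lemma}

\begin{proof}
First, every tree of rank greater than $\eta$ has an $\eta$-map into a false tree of the same rank. Only true trees need attention. At successor ranks use the inclusion. At limit ranks take $\sigma=\eta+1$, and use the inclusions for the children of rank greater than $\eta$.

Now consider a node $t$ of the larger subforest such that $t\notin\dom(f)$, and $t$ is a root or $t^-\in\dom(f)$. In the latter case $t^-$ has successor rank. If $\rk(t)\leq\eta$, then $t$ is not a root, and $t^-$ and $f(t^-)$ have the same truth value. So there are many copies of the tree headed by $t$ below $f(t^-)$. If $\rk(t)>\eta$, map the tree headed by $t$ into a false tree as above. There are many copies of that tree below $f(t^-)$, or among the components of $\cF'$ if $t$ is a root. Use distinct copies outside the range of $f$ for distinct $t$.
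\end{proof}

\subsection{The iteration}

For subsets of a regular uncountable cardinal, write $X\equiv Y$ if $\{\beta\in X\mathbin{\triangle}Y:\cf(\beta)=\omega\}$ is nonstationary. A \emph{triple} has the form $(X,Y,\iota)$ with $\iota\leq\zeta$. Two triples are equivalent if their sets are respectively equivalent and their labels $\iota$ are equal. We identify sets with their characteristic functions.

At each stage $\beta<\kappa$, the iteration will select a triple $d_\beta$ of subsets of $\mu_\beta$ whose first coordinate is not equivalent to $\emptyset$. An ordinal $\delta$ \emph{guesses} $(X,Y,\iota)$ if $\cf(\delta)=\mu_\beta$ for such a stage $\beta$ and
\[(f^{-1}[X],f^{-1}[Y],\iota)\equiv d_\beta\]
for some, equivalently every, continuous increasing cofinal $f:\mu_\beta\to\delta$.

In the extension $V[G_\alpha]$ by the stages below a stage $\alpha$, we define two posets.

\begin{definition}
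A condition in $\Q_\alpha$ is a function $q$ from an ordinal below $\mu_\alpha$ to $\alpha$ with the following property. Suppose $\delta\leq\dom(q)$ has uncountable cofinality and
\[r(\delta)=\bigl\{i<\alpha:\{\varepsilon<\delta:\cf(\varepsilon)=\omega\land q(\varepsilon)=i\}\text{ is stationary in }\delta\bigr\}\]
is an inaccessible cardinal $\beta<\alpha$. Then $\beta$ is a stage and $\cf(\delta)=\mu_\beta$.

Let $\cF\subseteq\cB_\alpha$ be closed under parents. A condition in $\K_\alpha(\cF)$ has as its domain a subset of $\cF$ of size less than $\mu_\alpha$ which is closed under parents. It assigns to each $t$ in its domain a sequence $s_t\in{}^{<\mu_\alpha}2$ and a closed bounded set $c_t\subseteq\mu_\alpha$. We require that each $\delta\in c_t$ is at most the lengths of $s_t$ and $s_{t^-}$, and does not guess $(s_{t^-},s_t,\rk(t))$.

Both posets are ordered by end-extension, coordinatewise in the second case.
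\end{definition}

A filter on $\K_\alpha(\cF)$ determines sets $X_t=\bigcup s_t$ and $C_t=\bigcup c_t$, and we put $\code(t)=(X_{t^-},X_t,\rk(t))$. For a generic filter, $C_t$ is a club no member of which guesses $\code(t)$.

\begin{lemma}\label{lemma_posets}
The following hold over $V[G_\alpha]$, and over any cardinal-preserving extension of it with no new ${<}\mu_\alpha$-sequences.
\begin{enumerate}
\item $\Q_\alpha$, $\K_\alpha(\cF)$ and their product are countably closed, $\mu_\alpha$-strategically closed and $\mu_\alpha^+$-c.c.
\item If $\cF'\subseteq\cF$ is closed under parents, then $\K_\alpha(\cF')$ is a complete suborder of $\K_\alpha(\cF)$. For $t\in\cF\setminus\cF'$, the generic set $X_t$ is not equivalent to any set in the $\K_\alpha(\cF')$-extension.
\item If $g:\mu_\alpha\to\alpha$ is generic for $\Q_\alpha$, then $g^{-1}\{i\}\not\equiv\emptyset$ for all $i<\alpha$.
\end{enumerate}
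\end{lemma}

\begin{proof}
Countable closure holds because there are no constraints at cofinality $\omega$. The chain condition follows from the $\Delta$-system lemma.

For strategic closure in $\Q_\alpha$, Player II appends a zero at each move. At a limit stage the union vanishes on a club, and so is a condition. In $\K_\alpha(\cF)$, she takes the supremum $\varepsilon$ of the lengths of the current sequences, pads all of them with zeros to length $\varepsilon+1$, and adds $\varepsilon+1$ to each $c_t$. At a limit stage, all sequences have a common length $\delta$, and each vanishes on a club in $\delta$. So $\delta$ guesses none of the relevant triples, and she may add it to each $c_t$ before moving.

If $q\leq p\restrict\cF'$ in $\K_\alpha(\cF')$, then replacing $p\restrict\cF'$ by $q$ gives a condition. This yields completeness. Now let $\dot X$ be a $\K_\alpha(\cF')$-name and let $\dot C$ be a $\K_\alpha(\cF)$-name for a club. Below any condition, a descending $\omega$-sequence produces a condition in which $s_t$ has length $\delta$, where $\cf(\delta)=\omega$ and $\delta\in\dot C$ is forced. Extend its $\cF'$-part to decide whether $\delta\in\dot X$, and give $s_t(\delta)$ the opposite value. This proves (2), and (3) is proved in the same way.
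\end{proof}

In particular, the generic sets $X_t$ are pairwise inequivalent and are not equivalent to $\emptyset$. The conclusion of (3) persists after countably closed forcing.

Let $\P_\kappa$ be the Easton-support iteration which, at each stage $\alpha<\kappa$, forces with $\Q_\alpha\times\K_\alpha(\cB_\alpha)$ and then with the atomic poset selecting $d_\alpha$ from all eligible triples. Let $G*(g\times K_\cB)$ be generic for $\P_\kappa*(\Q\times\K(\cB))$. Since $\K(\cB)\cong\K(\cA)\times\K(\cC)$, we may define
\[W_1=V[G][g][K_\cA]\qquad\text{and}\qquad W_2=V[G][g][K_\cB]=W_1[K_\cC].\]

We use the standard facts on Easton iterations from \cite{Cummings}. For regular $\nu$, the stages with $\mu_\alpha>\nu$ add no $\nu$-sequences, and the preceding part is $\nu^+$-c.c., apart from a final atomic factor. So cofinalities are preserved, and counting names gives clause (4) of Theorem \ref{theorem_forcing}. The stages above $\alpha$ add no subsets of $\theta_\alpha$. The models $V[G]$, $W_1$ and $W_2$ have the same $\V$, of size $\theta$, and the same subsets of $\V_x$ for every point $x$.

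\begin{lemma}\label{lemma_absolute}
Every $\Pi^1_\zeta$ sentence which holds at $\lambda$ in $W_1$ also holds at $\lambda$ in $W_2$.
\end{lemma}

\begin{proof}
Work in $V[G][g]$. Let $\cF,\cF'\in\{\cA,\cB\}$, and let $f$ be an $\eta$-map between small subforests of $\cF$ and $\cF'$. Then $f$ acts on conditions $p$ and on tuples $\dot R$ of names for predicates, when these belong to $\K(\dom f)$. We show by induction on $\eta\leq\zeta$ that for $\Pi^1_\eta$ formulas $\varphi$, interpreted in $\V$,
\[p\Vdash_{\K(\cF)}\varphi(\dot R)\iff f(p)\Vdash_{\K(\cF')}\varphi(f(\dot R)).\]
For $\eta=0$, this holds because $f$ is an isomorphism between complete suborders. The limit case is immediate.

Suppose $f$ is an $(\eta+1)$-map and $p$ does not force $\forall X\lnot\psi(X,\dot R)$, where $\psi$ is $\Pi^1_\eta$. Then some $q\leq p$ forces $\psi(\dot X,\dot R)$ for a nice name $\dot X$. By the chain condition, $q$ and $\dot X$ are supported by a small subforest. Extend $f$ to an $\eta$-map $f'$ covering it, using Lemma \ref{lemma_back_and_forth}. Then $f'(q)\leq f(p)$ forces $\psi(f'(\dot X),f(\dot R))$. The other direction is symmetric.

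To finish, apply the claim to the identity map on a small subforest of $\cA$ supporting the relevant condition and names.
\end{proof}

\subsection{Lifting embeddings}

Call a filter on $\K_\alpha(\cF)$ \emph{admissible} if for each $t\in\cF$, the set $C_t$ is unbounded in $\mu_\alpha$ and $\code(t)\not\equiv d_\alpha$.

\begin{remark}\label{remark_master}
We will use the following computation both for $j$ and for hulls. Let $\pi$ be an elementary embedding with critical point $\alpha$. Suppose $\bar\mu\geq\alpha$ is regular and $\pi$ is continuous at ordinals of cofinality $\omega$ below $\bar\mu$. Put $\delta=\sup\pi[\bar\mu]$. The function $f(\beta)=\sup\{\pi(\varepsilon)+1:\varepsilon<\beta\}$ is continuous, increasing and cofinal in $\delta$, and it agrees with $\pi$ at cofinality $\omega$. This has two consequences.
\begin{enumerate}
\item Suppose $\bar g:\bar\mu\to\alpha$ has no fiber equivalent to $\emptyset$, and $q\circ\pi=\bar g$ on $\bar\mu$. Then $r(\delta)=\alpha$ for $q$.
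\item Suppose $\alpha$ is a stage and $\bar\mu=\mu_\alpha$. Then $\delta$ guesses $(X,Y,\iota)$ if and only if $(\pi^{-1}[X]\cap\bar\mu,\pi^{-1}[Y]\cap\bar\mu,\iota)\equiv d_\alpha$.
\end{enumerate}
Suppose in (2) that $\cF$ is small, $\pi(\K_\alpha(\cF))=\K_{\pi(\alpha)}(\pi(\cF))$, and $h$ is an admissible filter on $\K_\alpha(\cF)$. Then $\pi[h]$ has a lower bound. Indeed, take coordinatewise unions and add $\delta$ to each closed set. The domain has size at most $\theta_\alpha<\pi(\alpha)$, and the only new constraints are at $\delta$, where they hold by (2).
\end{remark}

\begin{lemma}\label{lemma_lift}
The following hold in $W_2$.
\begin{enumerate}
\item $P_\kappa\lambda$ is $\Pi^1_{\zeta+1}$-indescribable.
\item Let $d=(X,Y,\iota)$ be a triple of subsets of $\mu$ with $X\not\equiv\emptyset$. There is a club in $\mu$ no member of which guesses $d$ if and only if $d\equiv\code(t)$ for some $t\in\cB$.
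\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be a triple as in (2) which is not equivalent to any code; one example is $(\mu,\emptyset,0)$. Let $\cF\subseteq\cB$ be any small subforest. We lift $j$ to $V[G][g][K_\cF]$.

By the closure of $N$ and the chain condition, the forcing at stage $\kappa$ of $j(\P_\kappa)$ begins with $\Q\times\K(\cB)$, and $N[G][g][K_\cB]$ has the same subsets of $\theta$ as $W_2$. Use $g\times K_\cB$ at this stage, select $d_\kappa=d$, and force over $W_2$ with the rest of $j(\P_\kappa)$. This lifts $j$ to $j:V[G]\to N[G']$.

The poset $\Q\times\K(\cF)$ has size at most $\theta$, so the pointwise image of its generic filter lies in $N[G']$. The filter $K_\cF$ is admissible. By Remark \ref{remark_master}, $j[K_\cF]$ has a lower bound. The function $\bigcup_{\beta<\mu}j(g\restrict\beta)$ is a condition in $j(\Q)$, because at $\delta=\sup j[\mu]$ we have $r(\delta)=\kappa$ and $\cf(\delta)=\mu$. Forcing below these conditions, we obtain
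\[j:V[G][g][K_\cF]\to N^*,\]
where $N^*$ has the same subsets of $\theta$ as $W_2$.

For (1), suppose $\varphi(R)$ holds at $\lambda$ in $W_2$, and choose $\cF$ so that $R$ is in the domain of $j$. In $N^*$, the set $x=j[\lambda]$ is a point and $j\restrict\V$ is an isomorphism from $(\V,\in,R)$ onto $(\V_x,\in,j(R)\cap\V_x)$. So $\varphi(j(R))$ holds at $x$ in $N^*$. By elementarity, $\varphi(R)$ holds at some point.

For (2), let $C\subseteq\mu$ be a club, and choose $\cF$ so that $C$ and $d$ are in the domain of $j$. Then $\delta\in j(C)$ guesses $j(d)$, so some member of $C$ guesses $d$. Conversely, if a club $C$ witnesses that a triple is equivalent to $\code(t)$, then no limit point of $C$ in $C_t$ guesses that triple.
\end{proof}

\begin{lemma}\label{lemma_sentence}
There is a $\Sigma^1_{\zeta+1}$ sentence $\Psi$, with predicates from $V[G]$, which holds at $\lambda$ in $W_2$ but not in $W_1$.
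\end{lemma}

\begin{proof}
Since $|H(\mu)|\leq\theta$, we may code $H(\mu)$ and the guessing relation by a predicate on $\V$. Then ``$C$ is a club in $\mu$ no member of which guesses $(X,Y,\iota)$'' is a first-order formula $\Av_\iota(X,Y,C)$. Define $\Pi^1_\eta$ formulas $\tau_\eta$ by letting $\tau_0$ be a tautology and
\begin{align*}
\tau_{\eta+1}(X)&=\forall Y\forall C\,\lnot(\Av_\eta(X,Y,C)\land\tau_\eta(Y)),\\
\tau_\eta(X)&=\bigwedge_{\iota<\eta\text{ successor}}\forall Y\forall C\,(\Av_\iota(X,Y,C)\rightarrow\tau_\iota(Y))\quad\text{for limit }\eta.
\end{align*}

Work in $W_2$, and suppose $X\equiv X_t$ and $\iota<\zeta$. By Lemma \ref{lemma_lift}(2), $\exists C\Av_\iota(X,Y,C)$ holds exactly when $Y\equiv X_u$ for a child $u$ of $t$ of rank $\iota$. By induction on rank, $\tau_{\rk(t)}(X)$ holds exactly when $t$ is true.

Let $\Psi$ say that there are $X$ and $C$ such that $X\not\equiv\emptyset$, $\Av_\zeta(X,X,C)$ and $\tau_\zeta(X)$. In $W_2$, the sets $X$ occurring in witnesses are exactly those equivalent to $X_t$ for a root $t$ of $\cC$. A witness in $W_1$ would remain one in $W_2$ by Lemma \ref{lemma_absolute}, contradicting Lemma \ref{lemma_posets}(2).
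\end{proof}

\subsection{Preserving indescribable sets}

\begin{lemma}\label{lemma_preservation}
If $T$ is $\zeta$-positive in $W_1$, then it is $\zeta$-positive in $W_2$.
\end{lemma}

\begin{proof}
Work in $W_1$. Suppose $p\in\K(\cC)$ forces that the $\Pi^1_\zeta$ sentence $\varphi(\dot R)$ holds at $\lambda$. We will find $x\in T$ and an extension of $p$ forcing that it holds at $x$.

\emph{Step 1: expressing the forcing relation.} For $m<\omega$, let $\cC^m_\alpha$ consist of the nodes of $\cC_\alpha$ reached using only copies with indices below $\theta_\alpha\cdot(m+1)$. Permutations of $\theta_\alpha^+$ induce automorphisms of $\cC_\alpha$. So any small subforest can be moved into $\cC^{m+1}_\alpha$ while fixing $\cC^m_\alpha$ pointwise. Similarly, we may assume that $p$ and $\dot R$ are supported by $\cC^0$.

Identify $\bigcup_m\K(\cC^m)$ with $\V$ by a bijection. Its ordering, its sequence of suborders, and names for predicates then become predicates on $\V$. For a $\Pi^1_\eta$ formula $\psi$, the relation $q\Vdash_{\K(\cC)}\psi$, restricted to conditions and names supported by $\cC^m$, is expressed by a $\Pi^1_\eta$ formula $\psi^m$, defined as follows. For first-order $\psi$, use the usual definition of forcing for $\K(\cC^m)$. Translate conjunctions termwise. Finally, $(\forall X\lnot\psi)^m$ says of $q$ that no $q'\leq q$ and $\dot X$ supported by $\cC^{m+1}$ satisfy $\psi^{m+1}$. The last clause is correct by the chain condition and the automorphisms above.

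The same translation is correct at any stage $\alpha$, over any model as in Lemma \ref{lemma_posets}, for a structure of size $\theta_\alpha$ in place of $\V$.

\emph{Step 2: choosing $x$.} With suitable predicates, each of the following is a true $\Pi^1_1$ sentence:
\begin{itemize}
\item $\mu$ is regular;
\item a fixed list contains all bounded subsets of $\mu$;
\item no fiber of $g$ is equivalent to $\emptyset$;
\item in case (II), each $\kappa^{+i}$ for $i<\kappa$ is a cardinal.
\end{itemize}
Choose $x\in T$ at which these and $\varphi^0(p,\dot R)$ hold, together with a hull $\pi:\bar M\to M$ at $x$ containing all the objects named so far. Put $\alpha=\kappa_x$.

Then $\bar\mu$ is regular, $\bar M$ contains all bounded subsets of $\bar\mu$, and no fiber of $\bar g$ is equivalent to $\emptyset$. Since $\V_x$ is closed under subsets of size less than $\alpha$, the model $\bar M$ contains all ${<}\alpha$-sequences from $\bar\theta$. In particular, $\pi$ is continuous at cofinality $\omega$ below $\bar\mu$.

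By Remark \ref{remark_master}(1), $g$ has $r(\delta)=\alpha$ at $\delta=\sup\pi[\bar\mu]<\mu$. The definition of $\Q$ now shows that $\alpha$ is a stage and $\bar\mu=\mu_\alpha$. In both cases it follows that $\bar\theta=\theta_\alpha$, and that $\bar M$ contains all ${<}\mu_\alpha$-sequences from $\theta_\alpha$. Also, the sequence of triples $d_\beta$ collapses to its restriction below $\alpha$. Hence $\K(\cC^m)$ collapses to $\K_\alpha(\cC^m_\alpha)$ for each $m$.

\emph{Step 3: finding a filter.} Let $W=V[G_{\alpha+1}]$, which has the same subsets of $\theta_\alpha$ as $W_1$, and let $\dot S=\pi^{-1}(\dot R)$. By Step 1 and the choice of $x$, the condition $\bar p\in\K_\alpha(\cC_\alpha)$ forces over $W$ that $\bar\V\models\varphi(\dot S)$. So it forces the following statement.
\begin{quote}
$(*)$ There is an admissible filter $h$ on $\K_\alpha(\cC^0_\alpha)$ which contains $\bar p$ and, for each $u\in\bar\V$, a condition deciding ``$u\in\dot S$'', such that the resulting set $S$ satisfies $\bar\V\models\varphi(S)$.
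\end{quote}
Indeed, the restriction of the generic filter is a witness. It is admissible by Lemma \ref{lemma_posets}(2), since $d_\alpha\in W$.

The parameters of $(*)$ are coded by a subset of $\theta_\alpha$. So they lie in an intermediate model $W'$, obtained from $V[G_\alpha]$ using $\Q_\alpha\times\K_\alpha(\cA_\alpha)$ and only $\theta_\alpha$ components of $\cC_\alpha$. Both $W$ and its $\K_\alpha(\cC_\alpha)$-extensions are $\K_\alpha(\cC_\alpha)$-extensions of $W'$. Permuting components shows that this poset is weakly homogeneous. Therefore $(*)$ already holds in $W$.

Fix a witness $h\in W$. By Remark \ref{remark_master}, $\pi[h]$ has a lower bound $q\leq p$. This $q$ forces $\dot R\cap\V_x=\pi[S]$, and hence forces that $\varphi(\dot R)$ holds at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_forcing}]
We show that $W_1$ is as required. By Lemmas \ref{lemma_absolute} and \ref{lemma_preservation}, a set in $W_1$ is $\zeta$-positive in $W_1$ if and only if it is $\zeta$-positive in $W_2$. The two models also compute the same traces. In particular, $P_\kappa\lambda$ is $\Pi^1_\zeta$-indescribable in $W_1$, by Lemma \ref{lemma_lift}(1).

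In $W_2$, traces of $\zeta$-positive sets and $(\zeta+1)$-clubs contain $(\zeta+1)$-almost all points, and the corresponding filter is proper. This gives (3). It also shows that the intersection of two $(\zeta+1)$-clubs of $W_1$ is $\zeta$-positive. Such an intersection contains its own trace, so (2) holds.

Suppose $P_\kappa\lambda$ were $\Pi^1_{\zeta+1}$-indescribable in $W_1$. Then $D_{\lnot\Psi}$ would be $\zeta$-positive in $W_1$, and hence in $W_2$. By Corollary \ref{corollary_trace}(1), $\Psi$ would fail at $\lambda$ in $W_2$, contradicting Lemma \ref{lemma_sentence}. This proves (1), and (4) was noted above.
\end{proof}

\begin{remark}\label{remark_kunen}
Kunen's argument \cite{Kunen} gives (1)--(3) of Theorem \ref{theorem_forcing} for $\zeta=0$ and any $\lambda$, preserving cofinalities and $\GCH$. Define $\ell$ as in case (I), and add a Cohen subset to each inaccessible closure point of $\ell$ below $\kappa$, with Easton support. Then add Kunen's $\kappa$-Suslin tree, for which adding the tree and then a branch is equivalent to adding a Cohen subset of $\kappa$.

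In the model with the tree, $\kappa$ is not weakly compact. After the branch is added, $P_\kappa\lambda$ is $\Pi^1_1$-indescribable by the usual lifting argument. Adding the branch is $\kappa$-c.c.\ and adds no ${<}\kappa$-sequences. So every new function on $\V$ is covered pointwise by an old function whose values are sets of size less than $\kappa$, and $0$-positive sets are preserved. Now (2) and (3) follow as above.
\end{remark}

\section{Applications}\label{section_applications}

\subsection{Higher stationarity}

When $\kappa_z$ is inaccessible, a subset of $P_{\kappa_z}z$ is $1$-stationary if and only if it is $0$-positive at $z$. Indeed, both say that $\kappa_z$ is Mahlo and the set is strongly stationary, by \cite[Section 3]{CLZ} and \cite[Section 4]{Cody}. Recall also that a $\xi$-stationary set is $\zeta$-stationary for all $\zeta<\xi$.

\begin{proof}[Proof of Theorem \ref{theorem_stationarity}]
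Each side of the equivalence implies that the set of full points is $0$-positive. So by Proposition \ref{proposition_linear} we may assume that $\Lin$ is $0$-positive. It suffices to prove the following by induction on $\xi\geq1$.
\begin{quote}
If $z$ is a point or $\lambda$, $\xi<\kappa_z$, and $\Lin$ is $0$-positive at $z$, then a set is $\xi$-stationary in $P_{\kappa_z}z$ if and only if it is ${<}\xi$-positive at $z$.
\end{quote}
The case $\xi=1$ was just noted, and the limit case is immediate. We pass from $\xi$ to $\xi+1$.

Suppose $S$ is $\xi$-positive at $z$, and $T$ is $\zeta$-stationary for some $\zeta\leq\xi$. As $S$ is $1$-stationary, we may assume $\zeta\geq1$. By induction $T$ is ${<}\zeta$-positive at $z$. By Corollary \ref{corollary_trace}(2), there is a $y\sqsubset z$ in $S$ at which $T$ is ${<}\zeta$-positive and $\Lin$ is $0$-positive. By induction at $y$, the set $T$ is $\zeta$-stationary in $P_{\kappa_y}y$. Thus $S$ is $(\xi+1)$-stationary.

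Conversely, suppose $S$ is $(\xi+1)$-stationary and the $\Pi^1_\xi$ sentence $\varphi$ holds at $z$. By induction $S$ is ${<}\xi$-positive at $z$, so Proposition \ref{proposition_main} provides a set $E_0\subseteq\Lin$. By induction $E_0$ is $\xi$-stationary. So there is a $y\in S$ such that $y\cap\kappa$ is weakly inaccessible and $E_0$ is $\xi$-stationary in $P_{y\cap\kappa}y$. Since $E_0$ is unbounded there, $y\cap\kappa$ is a limit of inaccessible cardinals, and $y$ is a point. Since $E_0$ is $1$-stationary there, $\Lin$ is $0$-positive at $y$. By induction at $y$, we get $y\in\Tr_\xi(E_0)$, so $\varphi$ holds at $y$.
\end{proof}

\subsection{On two questions of Cody}

The principle ${\rm Refl}_{\rm WC}(\kappa,\lambda)$ of \cite{Cody} asserts that every $\Pi^1_1$-indescribable subset of $P_\kappa\lambda$ is $\Pi^1_1$-indescribable in some $P_{\kappa_x}x$. Question 7.9 of \cite{Cody} asks whether it can hold when $\lambda^{<\kappa}=\lambda$ and $P_\kappa\lambda$ is $\Pi^1_1$-indescribable but not $\Pi^1_2$-indescribable. For $\lambda=\kappa$ see \cite{CodySakai}. Theorems \ref{theorem_main} and \ref{theorem_forcing} show that the answer depends on $\lambda$.

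\begin{corollary}
The situation just described is impossible if $\lambda$ is a singular strong limit cardinal. If $\GCH$ holds, $\lambda$ is regular and $\kappa$ is $\lambda$-supercompact, then it occurs in a forcing extension preserving cofinalities and $\GCH$.
\end{corollary}

When $\lambda^{<\kappa}=\lambda$, an inaccessible $\kappa$ is nearly $\lambda$-supercompact exactly when $P_\kappa\lambda$ is $\Pi^1_1$-indescribable \cite[Theorem 1.4]{Cody}, while $\lambda$-supercompactness implies $\Pi^1_2$-indescribability \cite[Section 5]{Cody}. Taking $\lambda=\kappa^+$ and $\zeta=1$ in Theorem \ref{theorem_forcing} therefore answers Question 7.4 of \cite{Cody}.

\begin{corollary}
Over a model of $\GCH$ in which $\kappa$ is $\kappa^+$-supercompact, one can destroy the $\kappa^+$-supercompactness of $\kappa$ by forcing while preserving its near $\kappa^+$-supercompactness, all cofinalities and $\GCH$.
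\end{corollary}

\section{Questions}\label{section_questions}

The forcing in Section \ref{section_forcing} takes place at a regular $\mu$ such that, in the extension, $2^{<\mu}\leq\lambda^{<\kappa}<2^\mu$. There may be no such $\mu$ even when $\lambda$ is not a strong limit.

\begin{question}
Suppose $\kappa\leq\cf(\sigma)<\sigma<\lambda=2^{<\sigma}$ and the continuum function is not eventually constant below $\sigma$. Does the conclusion of Theorem \ref{theorem_main} hold for $\lambda$ at successor levels $\xi\geq2$?
\end{question}

We have also not tried to optimize the large cardinal assumption in Theorem \ref{theorem_forcing}.

\begin{question}
Can $\lambda$-supercompactness be replaced there by the $\Pi^1_{\zeta+1}$-indescribability of $P_\kappa\lambda$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abe} Y.~Abe, \emph{Combinatorial characterization of $\Pi^1_1$-indescribability in $P_\kappa\lambda$}, Arch. Math. Logic 37 (1998), 261--272.

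\bibitem{Bagaria} J.~Bagaria, \emph{Derived topologies on ordinals and stationary reflection}, Trans. Amer. Math. Soc. 371 (2019), 1981--2002.

\bibitem{BMS} J.~Bagaria, M.~Magidor and H.~Sakai, \emph{Reflection and indescribability in the constructible universe}, Israel J. Math. 208 (2015), 1--11.

\bibitem{Cody} B.~Cody, \emph{Characterizations of the weakly compact ideal on $P_\kappa\lambda$}, arXiv:1807.11896.

\bibitem{CodyHigher} B.~Cody, \emph{Higher indescribability and derived topologies}, arXiv:2102.09598.

\bibitem{CLZ} B.~Cody, C.~Lambie-Hanson and J.~Zhang, \emph{Two-cardinal derived topologies, indescribability and Ramseyness}, arXiv:2401.00266.

\bibitem{CodySakai} B.~Cody and H.~Sakai, \emph{The weakly compact reflection principle need not imply a high order of weak compactness}, arXiv:1707.08506.

\bibitem{CodyWhite} B.~Cody and P.~White, \emph{Two-cardinal ideal operators and indescribability}, arXiv:2206.06170.

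\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Friedman} S.~D.~Friedman, \emph{Negative solutions to Post's problem, II}, Ann. of Math. 113 (1981), 25--43.

\bibitem{Hamkins} J.~D.~Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic 101 (2000), 103--146.

\bibitem{Hauser} K.~Hauser, \emph{Indescribable cardinals and elementary embeddings}, J. Symbolic Logic 56 (1991), 439--457.

\bibitem{Hellsten} A.~Hellsten, \emph{Diamonds on large cardinals}, Ann. Acad. Sci. Fenn. Math. Diss. 134 (2003).

\bibitem{Jensen} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Kunen} K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978), 65--76.

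\bibitem{Magidor} M.~Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. 10 (1971), 147--157.

\bibitem{SakaiTorres} H.~Sakai and M.~C.~Torres, \emph{On $2$-stationarity of $\mathcal P_\kappa\lambda$}, arXiv:2607.16563.

\bibitem{Solovay} R.~M.~Solovay, \emph{Strongly compact cardinals and the GCH}, in: Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 365--372.

\bibitem{Sun} W.~Sun, \emph{Stationary cardinals}, Arch. Math. Logic 32 (1993), 429--442.

\bibitem{Torres} M.~C.~Torres, \emph{Higher stationarity and derived topologies on $\mathcal P_\kappa(A)$}, arXiv:2402.00805.

\end{thebibliography}

\end{document}
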